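# Which chaotic signals can be separated from an arbitrary signal, and at what amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity to initial conditions allows a receiver to separate several chaotic signals and one arbitrary signal from a single mixture. Vaidya showed this for maps conjugate to the tent map. We determine which sources allow it, and at what cost, for general nonlinear mixing. A finite-dimensional source can be mixed by a continuous function of its own state if and only if it is expansive near its chain recurrent set. If the sender may keep a hidden state, mixing is possible if and only if the symbolic extension entropy $H$ of the source is finite. The optimal relative amplitude of the arbitrary signal is then $1/\lceil e^H\rceil$, whenever $e^H$ is not an integer. The proofs rest on a state-dependent delay and on a degree argument along closed pseudo-orbits.

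## 1 Introduction

Nearby chaotic orbits drift apart, so a coarse but long record can identify an orbit exactly. Vaidya [1] used this to add $M$ signals from maps conjugate to the tent map to one arbitrary signal, and then to separate all of them. Each chaotic signal first passes through a transformation with a jump. The arbitrary signal must fit in the smallest gap, which is at most about $2^{-M}$ of the range. It is natural to ask which other sources can be used, whether the jump is needed, and whether nonlinear mixing could avoid the exponential loss. We answer these three questions.

Nagaraj and Vaidya [2] simplified the scheme, attained amplitude $2^{-M}$, and listed the exponential loss as a drawback. Lalley [3] recovered orbits in hyperbolic sets from small bounded noise. The closest general result is due to Achigar, Artigue and Monteverde [4]. They show that a continuous observable separating all orbits by a fixed amount exists exactly when the source is expansive. This settles continuous mixing by plain addition.

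Our problem can also be read as one of embedding the product of a source and the shift on $[-1,1]^{\mathbb Z}$ into that same shift. Gutman and Tsukamoto [5] note that this is possible for finite-alphabet shifts. The general embedding theorems, up to Shi's recent one [6], require dynamical dimension below $1/2$. They do not apply here, since the product has dimension at least $1$.

We go beyond these results in two directions. We construct continuous mixers for non-expansive sources, including all Axiom A diffeomorphisms without cycles and an open dense set of logistic maps. We also prove matching converses that hold for nonlinear mixers with memory.

Section 2 reviews the tools and states the results. Sections 3 to 5 build the new mixer and recover the signals. Section 6 derives a constraint on every mixer. Section 7 treats examples, and Section 8 finds the optimal amplitude.

## 2 A review of recurrence and symbolic extensions, and their use to describe a mixer

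A *source* is a homeomorphism $T$ of a nonempty compact metric space $(X,\rho)$. For a non-invertible map, we take $X$ to be its space of two-sided orbits and $T$ to be the shift. This does not increase the covering dimension. Several sources together form one product source.

An *$\eta$-chain* is a sequence with $\rho(Tx_n,x_{n+1})<\eta$. A point is *chain recurrent* if it lies on a periodic $\eta$-chain for every $\eta>0$. The set $R(X)$ of such points is closed and invariant. It contains all periodic points and the support of every invariant probability measure. We call $T$ *expansive* on an invariant set if there is $c>0$ such that any two distinct points of that set are more than $c$ apart at some time.

A *symbolic extension* of $X$ is a subshift of some $\{1,\dots,k\}^{\mathbb Z}$ with a factor map onto $X$. Let $k(X)$ be the least possible $k$, and let $H(X)$ be the infimum of the topological entropies of these subshifts. Both are infinite if there is no symbolic extension.

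We use four known facts.

**(a)** (Conley [7].) There is a continuous $L:X\to[0,1]$ such that $L(Tx)>L(x)$ off $R(X)$, $L(Tx)=L(x)$ on $R(X)$, and $L(R(X))$ is nowhere dense.

**(b)** (Gutman [8].) Suppose $\dim X=d<\infty$ and, for each $n\le 2d$, the points of period at most $n$ form a set of dimension less than $n/2$. Then $x\mapsto(f(x),\dots,f(T^{2d}x))$ is injective for a generic continuous $f:X\to[-\frac12,\frac12]$.

**(c)** (Krieger [9].) A subshift with no periodic points and entropy below $\log k$ embeds in the full shift on $k$ symbols.

**(d)** If a closed invariant set $X'\subset X$ carries every invariant probability measure, then $H(X')=H(X)$. The Appendix deduces this from [10, 11].

Arbitrary signals are points of $Q=[-1,1]^{\mathbb Z}$, with the product topology and the shift $\sigma$. We write $\|\cdot\|$ for the supremum norm.

A *mixer* for $X$ consists of a homeomorphism $S$ of a compact metric space $Y$, a factor map $\pi:Y\to X$, and a continuous function $\varphi:Y\times Q\to[-1,1]$. It sends the mixture

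$$\Phi(y,r)_n=\varphi(S^ny,\sigma^nr),$$

and we require that $\Phi(y,r)$ determine both $\pi(y)$ and $r$. The *receiver* is the map $\Phi(y,r)\mapsto(\pi(y),r)$. It commutes with the dynamics, and it is continuous by compactness.

The mixer is *direct* if $Y=X$ and $\pi$ is the identity. In general $Y$ is the sender's hidden state, which allows jumps as a function of $x$. In the scheme of [1], $Y$ is the space of $M$ binary itineraries.

The *margin* of a mixer is

$$m=\inf\{\|\Phi(y,r)-\Phi(y,r')\|:\ y\in Y,\ |r_0-r_0'|\ge1\}.$$

It is positive, because it is the infimum of a positive lower semicontinuous function on a compact set. For an additive mixture $f(S^ny)+\varepsilon r_n$, the margin is the amplitude $\varepsilon$. In general, a receiver that magnifies errors in $r$ by at most a factor $G$ requires $m\ge1/G$. Let $m^*(X)$ be the supremum of the margins of all mixers for $X$.

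**Theorem 1.** *A finite-dimensional source has a direct mixer if and only if the following condition holds.*

> **(E)** *There is a closed neighbourhood $U$ of $R(X)$ such that $T$ is expansive on $\bigcap_{n\in\mathbb Z}T^nU$.*

*The mixer can then be chosen affine and causal in $r$, with finite memory. Condition (E) is necessary in every dimension.*

**Theorem 2.** *A source has a mixer if and only if $H=H(X)$ is finite. In that case*

$$\lceil e^H\rceil\le\frac1{m^*(X)}\le\lfloor e^H\rfloor+1 .$$

*If $X$ has an invariant probability measure of full support, then $m^*(X)=1/k(X)$.*

The two bounds in Theorem 2 coincide unless $e^H$ is an integer.

## 3 A family of mixers with a state-dependent delay

Assume (E), with expansivity constant $c$, and put $W=2\dim X+1$. Orbits that stay in $U$ can be told apart from coarse data. For the other orbits, we delay the arbitrary signal by further blocks of $W$ samples as the orbit crosses $X\setminus U$. This opens a window in which the source is seen undisturbed.

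All periodic orbits lie in $U$, so expansivity and compactness leave finitely many points of each period. By (b), there is a continuous $f:X\to[-\frac12,\frac12]$ whose values at $W$ consecutive times determine the state.

Take $L$ from (a), and let $K$ be the closure of $X\setminus U$. This compact set misses $R(X)$, so there is $\kappa\in(0,1]$ with

$$L(Tx)-L(x)\ge\kappa\qquad(x\in K).\tag{1}$$

Choose levels $t_1<\dots<t_J$ in $(0,1)\setminus L(R(X))$ so that every open subinterval of $[0,1]$ of length $\kappa/4$ contains one of them.

Next choose $0<\gamma<\kappa/8$ so that the intervals $I_j=[t_j-\gamma,t_j+\gamma]$ are disjoint and

$$L(x)\in I_j\ \Longrightarrow\ L(Tx)-L(x)>2\gamma .\tag{2}$$

To do this, first take intervals that miss the compact set $L(R(X))$. The increment of $L$ has a positive minimum on their preimage, and we then decrease $\gamma$.

Let $\theta_j(x)$ be $0$ when $L(x)$ is below $I_j$, be $1$ when it is above $I_j$, and be affine in $L(x)$ across $I_j$. Put $\theta_0=1$, $\theta_{J+1}=0$, and

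$$\psi_j=\theta_j-\theta_{j+1}\qquad(0\le j\le J).$$

The $\psi_j$ are continuous and non-negative, and they sum to $1$. At most two are nonzero at any point. The mixture is

$$z_n=f(T^nx)+\varepsilon u_n,\qquad u_n=\sum_{j=0}^J\psi_j(T^{n-jW}x)\,r_{n-jW}.\tag{3}$$

Thus the sample $r_i$ is sent in slot $i+jW$ with weight $\psi_j(T^ix)$.

*No slot carries two samples.* By (2) and the monotonicity of $L$ along orbits, $\theta_j(x)>0$ implies $\theta_j(T^nx)=1$ for all $n\ge1$. Hence, if $\psi_j(T^ix)>0$ and $\psi_{j'}(T^{i'}x)>0$ with $i<i'$, then $j\le j'$. It follows that $i+jW<i'+j'W$. So the sum in (3) has at most one nonzero term, and $|u_n|\le1$.

It remains to fix $\varepsilon$. Choose $0<\beta<c$ so that $\rho(x,x')\le\beta$ implies $|L(x)-L(x')|\le\kappa/4$. The delay map of $f$ has a uniformly continuous inverse, so we can choose $0<\varepsilon\le\frac12$ with

$$\max_{0\le n<W}|f(T^nx)-f(T^nx')|\le2\varepsilon\ \Longrightarrow\ \rho(x,x')\le\beta .\tag{4}$$

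Then (3) is continuous, time-invariant, and takes values in $[-1,1]$.

## 4 Recovery of the signals from the mixture, in the absence of noise

Suppose $(x,r)$ and $(x',r')$ give the same mixture. Then $|f(T^nx)-f(T^nx')|\le2\varepsilon$ for all $n$. By (4), the two orbits stay within $\beta$ of each other. If both stay in $U$, then (E) gives $x=x'$.

Otherwise, after shifting time and exchanging the two points if necessary, we have $x\in K$. Put $b=L(x)+\kappa/4$. By (1) and the choice of $\beta$,

$$L(x),\,L(x')\le b,\qquad L(Tx),\,L(Tx')\ge b+\kappa/2 .$$

Some $t_j$ lies in $(b+\kappa/8,\ b+3\kappa/8)$, and then $I_j\subset(b,\ b+\kappa/2)$. Along both orbits, therefore, $\theta_j=0$ at all times $i\le0$ and $\theta_j=1$ at all times $i\ge1$.

Samples with $i\le0$ are delayed by at most $(j-1)W$. Samples with $i\ge1$ are delayed by at least $jW$. So in both mixtures, $u_n=0$ in the $W$ slots

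$$(j-1)W<n\le jW .$$

In these slots $f(T^nx)=z_n=f(T^nx')$. The choice of $f$ now gives $x=x'$.

Once $x$ is known, choose for each $i$ an index $j$ with $\psi_j(T^ix)\ge\frac12$. Then

$$r_i=\frac{z_{i+jW}-f(T^{i+jW}x)}{\varepsilon\,\psi_j(T^ix)} .$$

Hence (3) is a direct mixer, with margin at least $\varepsilon/2$. This proves the sufficiency in Theorem 1.

## 5 Noise resistance and cascading

The receiver of any mixer is uniformly continuous. So for each tolerance $\tau>0$ there are $\nu>0$ and $n_0$ with the following property. If two mixtures differ by at most $\nu$ for $|n|\le n_0$, then their source states and their samples $r_0$ differ by less than $\tau$.

Suppose a finite record is corrupted by noise of size at most $\nu/2$. Any mixture that fits the record to within $\nu/2$ then gives all the signals to within $\tau$, apart from $n_0$ samples at each end.

A mixture is itself a point of $Q$, so it can serve as the arbitrary signal of another mixer. Given direct mixers $\Phi_1,\dots,\Phi_M$, the signal

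$$\Phi_1\bigl(x^1,\Phi_2(x^2,\dots\Phi_M(x^M,r)\dots)\bigr)$$

can be decoded from the outside inwards. Thus any finite number of finite-dimensional sources satisfying (E) can share one channel with an arbitrary signal. Each stage needs to know only its own source.

## 6 Sender and receiver: a constraint on every mixer

We now show that, near the chain recurrent set, the arbitrary signal fills a whole ball of mixtures. The homotopy below is the classical one that derives invariance of domain from Borsuk's theorem [12]. Passing to a limit of periodic configurations is familiar from the theory of injective cellular automata [13].

**Lemma.** *Consider a mixer with margin $m$, and let $0<\delta<m$. There is an open set $O\supset R(Y)$ such that, whenever the whole orbit of $y$ lies in $O$,*

$$\Phi(y,0)+[-\delta,\delta]^{\mathbb Z}\subset\Phi(\{y\}\times Q).\tag{5}$$

*For $y\in R(Y)$, this also holds with $\delta=m$.*

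**Proof.** *Step 1: the margin survives along chains.* We claim there is $\eta>0$ such that every two-sided $\eta$-chain $(y_n)$ satisfies

$$|r_0-r_0'|\ge1\ \Longrightarrow\ \sup_n|\varphi(y_n,\sigma^nr)-\varphi(y_n,\sigma^nr')|>\delta .\tag{6}$$

If not, take counterexamples with $\eta\to0$ and pass to a convergent subsequence in $Y^{\mathbb Z}\times Q\times Q$. The limiting chain is a true orbit. All the differences in (6) remain at most $\delta$ in the limit, which contradicts $m>\delta$.

*Step 2: periodic chains.* Let $(y_n)$ be an $\eta$-chain of period $p$. Identify the $p$-periodic signals in $Q$ with the cube $C=[-1,1]^p$, and define

$$F:C\to\mathbb R^p,\qquad F(r)_n=\varphi(y_n,\sigma^nr).$$

Applying (6) to shifts of the chain shows that $\|r-r'\|\ge1$ implies $\|F(r)-F(r')\|>\delta$. For $0\le t\le1$, put

$$F_t(r)=F\Bigl(\frac r{1+t}\Bigr)-F\Bigl(\frac{-tr}{1+t}\Bigr).$$

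The two arguments lie in $C$ and differ by $r$. Hence $\|F_t(r)\|>\delta$ on the boundary of $C$. For $\|w\|\le\delta$, the Brouwer degrees therefore satisfy

$$\deg(F_0,C,w)=\deg(F_1,C,w)=\deg(F_1,C,0).$$

The map $F_1$ is odd, so the last degree is odd by Borsuk's theorem. Since $F_0=F-F(0)$, the equation $F(r)=F(0)+w$ has a solution in $C$.

*Step 3: closing orbit segments.* Let $O$ be the set of $y$ for which there is an $\eta$-chain, with at least one step, from $Sy$ back to $y$. This set is open, because a chain is defined by finitely many strict inequalities.

It also contains $R(Y)$. Given $y\in R(Y)$, take a very fine chain $y,y_1,\dots,y_\ell=y$ with $\ell\ge2$. By uniform continuity of $S$, the sequence $Sy,y_2,\dots,y_\ell$ is an $\eta$-chain.

If the orbit of $y$ lies in $O$, we can follow it from time $-N$ to time $N$ and then return, one orbit point at a time, by $\eta$-chains. This gives a periodic $\eta$-chain of period greater than $2N$ that equals $S^ny$ for $|n|\le N$.

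*Step 4: the limit.* Fix $w\in[-\delta,\delta]^{\mathbb Z}$. Apply Step 2 to the chain just constructed, with a periodic target that agrees with $w$ on $[-N,N]$. We obtain $r^N\in Q$ such that

$$\varphi(S^ny,\sigma^nr^N)=\varphi(S^ny,0)+w_n\qquad(|n|\le N).$$

Any limit point $r$ of the $r^N$ satisfies $\Phi(y,r)=\Phi(y,0)+w$. This proves (5).

For $y\in R(Y)$, (5) holds for every $\delta<m$. Since $\Phi(\{y\}\times Q)$ is closed, it holds for $\delta=m$. ∎

We can now finish Theorem 1. Given a direct mixer, take $\delta=m/2$ and a closed neighbourhood $U\subset O$ of $R(X)$. Choose $c>0$ so that $\rho(x,x')\le c$ implies $|\varphi(x,0)-\varphi(x',0)|\le\delta$.

Suppose the orbit of $x$ stays in $U$ and the orbit of $x'$ stays within $c$ of it. Then $\|\Phi(x',0)-\Phi(x,0)\|\le\delta$. By (5), $\Phi(x',0)=\Phi(x,r)$ for some $r$, and so $x'=x$. This proves (E), with no assumption on the dimension.

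Two further consequences show when the delay in (3) is needed.

* If $X=R(X)$, nonlinearity and memory gain nothing. By the Lemma, each signal $\Phi(x,0)+mr$ lies in $\Phi(\{x\}\times Q)$. So this additive rule is itself a direct mixer with the same margin.
* A direct mixer without memory, $z_n=\varphi(T^nx,r_n)$, forces expansivity on all of $X$. Each function $\varphi(x,\cdot)$ is continuous and injective on $[-1,1]$. The intermediate value theorem gives (5) at every $x$, and the argument above applies with $U=X$.

## 7 Verification for hyperbolic maps and the logistic family

For an Axiom A diffeomorphism without cycles on a closed manifold, $R(X)$ is hyperbolic. The maximal invariant set in a small neighbourhood is then hyperbolic, and hence expansive. So every such map has a direct mixer on the whole manifold, including its basins of attraction.

Now let $X_a$ be the orbit space of $g_a(x)=ax(1-x)$ on $[0,1]$, with $1<a\le4$. We show that *$X_a$ has a direct mixer if $g_a$ has a hyperbolic attracting cycle, and has none if all its cycles are repelling.* The first case is open and dense in $a$ [14]. We use the standard structure theory of these maps [15, Chapters II and III].

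Suppose $P$ is a hyperbolic attracting cycle. The complement $\Lambda$ of its basin is compact, forward invariant and uniformly expanding. Every chain recurrent point of $g_a$ lies in $P\cup\Lambda$.

Choose a closed neighbourhood $V$ of $P$ in the basin, with $g_a(V)\subset V$ and $\bigcap_{n\ge0}g_a^n(V)=P$. Choose a closed neighbourhood $V'$ of $\Lambda$ such that both $V'$ and $g_a(V')$ miss $V$. A two-sided orbit confined to $V\cup V'$ stays in one of the two sets, and so lies in $P$ or in $\Lambda$. Distinct points of $P\cup\Lambda$ separate by a fixed amount under forward iteration. Hence (E) holds.

These sources are not expansive. Take a short arc in the basin, close to the repelling fixed point $0$. It shrinks to $0$ along one backward branch and converges to $P$ forwards, so its small subarcs stay small for all time. Thus no direct mixer without memory, and in particular no additive one, works for them.

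Suppose instead that all cycles are repelling. There are two cases.

1. The map is infinitely renormalizable. It then has cycles of intervals with arbitrarily small maximal length, each interval containing distinct periodic points. Their orbits violate (E).
2. An iterate of the map, restricted to an interval, is conjugate to the core of a tent map of slope $s\in(\sqrt2,2]$. This core is transitive, so all its two-sided orbits are chain recurrent. The points $\frac12\pm\tau$ have the same future. Give them pasts along the right inverse branch, which is defined on the whole core and contracts by $1/s$. The resulting orbits are distinct and stay within $2\tau$ of each other. Carrying them back to $g_a$ and letting $\tau\to0$ contradicts (E).

The second case includes $a=4$. So the jump in Vaidya's transformation cannot be removed by any continuous direct scheme that separates every orbit.

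## 8 Extending the possibilities using symbolic extensions

We now allow a hidden state and prove Theorem 2. The construction is the $k$-level signalling of [2], combined with Krieger's theorem. The new part is the converse.

Let $Y\subset\{1,\dots,k\}^{\mathbb Z}$ be a symbolic extension of $X$. For $0<\varepsilon<1/k$, put

$$\varphi(y,r)=-1+\frac{2y_0-1}{k}+\varepsilon r_0 .$$

Different symbols occupy disjoint subintervals of $[-1,1]$, so this is a mixer with margin $\varepsilon$. Hence

$$m^*(X)\ge1/k(X).\tag{7}$$

If $H<\infty$, there is a symbolic extension with entropy below $\log(\lfloor e^H\rfloor+1)$. Its product with a Sturmian subshift has the same entropy and no periodic points. By (c), $k(X)\le\lfloor e^H\rfloor+1$.

Conversely, take any mixer, with margin $m$. For $y\in R(Y)$, the Lemma places the ball $\Phi(y,0)+[-m,m]^{\mathbb Z}$ inside $Q$. So $m\le1$, and every coordinate of $\Phi(y,0)$ lies in $[-1+m,\,1-m]$. Put

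$$k=\lfloor1/m\rfloor,\qquad A=\{-1+2jm:\ 1\le j\le k\}.$$

Since $(k+1)m>1$, every point of $[-1+m,\,1-m]$ is within $m$ of $A$. So for each $y\in R(Y)$, the ball contains a sequence in $A^{\mathbb Z}$. By the Lemma, that sequence equals $\Phi(y,r)$ for some $r$.

The set $\Sigma=A^{\mathbb Z}\cap\Phi(Y\times Q)$ is closed and shift-invariant, so it is a subshift on $k$ symbols. The first component of the receiver maps $\Sigma$ continuously and equivariantly onto a closed invariant set $X'\subset X$. We have just shown that $X'\supset\pi(R(Y))$.

Every invariant measure on $X$ lifts to an invariant measure on $Y$, and the lift is carried by $R(Y)$. So $X'$ carries every invariant measure on $X$. By (d),

$$H(X)=H(X')\le\log k .$$

Thus $H$ is finite and $\lceil e^H\rceil\le k\le1/m$. If some invariant measure has full support, then $X'=X$, and so $k(X)\le1/m$. Together with (7), this proves Theorem 2. ∎

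For $C^\infty$ diffeomorphisms and for logistic maps, $H$ equals the topological entropy [16]. So for $M$ logistic sources with entropies $h_1,\dots,h_M$,

$$m^*=\frac1{\lceil e^{h_1+\dots+h_M}\rceil}$$

whenever the exponential is not an integer. Three examples show the range of Theorem 2.

* For $M$ full tent maps, itineraries give $k(X)\le2^M$, while $H\ge M\log2$. Hence $m^*=2^{-M}$. The exponential loss noted in [2] cannot be reduced by any mixer.
* At the superstable period-three parameter, each logistic map has entropy $\log\frac{1+\sqrt5}2$. For twenty such sources, the number used in [1], the optimum is $1/15127$. Sending one binary symbol per source gives $1/1048576$.
* A $C^1$-generic non-Anosov area-preserving diffeomorphism of a closed orientable surface has no symbolic extension [17]. It therefore has no mixer at any amplitude, although its dimension and entropy are finite.

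## 9 Conclusions

A finite-dimensional source can share a channel with an arbitrary signal, through a continuous function of its state, exactly when it is expansive near its chain recurrent set. With a hidden state the criterion becomes the existence of a symbolic extension, and the size of its alphabet governs the optimal amplitude.

The converses assume that the sender is time-invariant and continuous in the arbitrary signal. When $e^H$ is an integer and no invariant measure has full support, Theorem 2 in general only places $1/m^*$ between $e^H$ and $e^H+1$.

## Appendix

We justify fact (d). By the variational principle, $X$ and $X'$ have the same topological entropy. If it is infinite, both values of $H$ are infinite, so assume it is finite.

A finite family $\mathcal F$ of continuous functions $X\to[0,1]$ cuts $X\times[0,1]$ along their graphs into a finite partition. Choose increasing families $\mathcal F_i$ whose partitions have diameters tending to zero. For an invariant measure $\mu$, let $h_i(\mu)$ be the entropy of $T\times\mathrm{id}$ with respect to $\mu\times\mathrm{Leb}$ and the $i$-th partition.

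By [11], the sequence $(h_i)$ is an entropy structure. By [10, 11], $H(X)$ is the supremum of its minimal superenvelope. In particular, $H(X)$ depends only on the space of invariant measures and on the functions $h_i$ on that space.

The restrictions of the $\mathcal F_i$ to $X'$ are families of the same kind. The two systems have the same invariant measures, and restriction changes no $h_i(\mu)$. Therefore $H(X')=H(X)$.
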